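\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\H{\mathcal H}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Semialgebraic weights]{The Mizohata--Takeuchi conjecture for semialgebraic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the $L^2$ norm, with respect to a semialgebraic measure, of the Fourier extension operator of a positively curved hypersurface. Up to one logarithm, this norm is determined by the mass of the tubes of radius $\rho$ and length $\rho^2$. This proves the local Mizohata--Takeuchi conjecture and Stein's refinement of it, in every dimension, for semialgebraic weights of bounded complexity. We also treat variable coefficients, with applications to Laplace--Beltrami eigenfunctions and to Bochner--Riesz means.

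\medskip\noindent\textsc{R\'esum\'e.}
On estime la norme $L^2$, pour une mesure semi-alg\'ebrique, de l'op\'erateur d'extension d'une hypersurface \`a courbure positive. On en d\'eduit la conjecture locale de Mizohata--Takeuchi pour les poids semi-alg\'ebriques de complexit\'e born\'ee. On traite aussi le cas des coefficients variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a compact smooth hypersurface of $\R^d$, $d=n+1\geq2$, with or without boundary, whose second fundamental form is definite. Let us denote by $\sigma$ its surface measure, by $\mathbf n(\omega)$ a unit normal at $\omega\in S$, and by
$$
Ef(z)=\int_Se^{iz\cdot\omega}f(\omega)\,d\sigma(\omega)
$$
its extension operator. For the sphere $Ef$ solves the Helmholtz equation, and for the paraboloid it solves the Schr\"odinger equation. We are interested in the sets on which such solutions can concentrate. Given a weight $w\geq0$, let $Xw(\omega)$ be the supremum of the integrals of $w$ over the lines parallel to $\mathbf n(\omega)$. The Mizohata--Takeuchi conjecture \cite{Ta,Mi} is the inequality
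\begin{equation}\label{MT}
\int|Ef|^2w\,dz\leq C\,\sup_S Xw\int_S|f|^2d\sigma .
\end{equation}
A stronger one, which originates in a question of Stein \cite{St}, reads
\begin{equation}\label{Stein}
\int|Ef|^2w\,dz\leq C\int_S|f|^2\,Xw\,d\sigma .
\end{equation}
Cairo \cite{Ca} found weights supported in a ball of radius $R$ for which \eqref{MT} forces $C\gtrsim\log R$. The local form of the two conjectures asks whether one can take $C=C_\varepsilon R^\varepsilon$. In this paper we answer this question for semialgebraic weights, and in particular for neighborhoods of algebraic varieties, singular or not.

A semialgebraic set has \emph{complexity at most $D$} if it is a Boolean combination of at most $D$ sets $\{P>0\}$ with $\deg P\leq D$. The complexity of a map is that of its graph. A finite positive measure $\mu$ on $\R^d$ has complexity at most $D$ if
$$
\int u\,d\mu=\int_{\R^k}u(h(y))\,w(y)\,dy ,
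$$
where $k\leq D$, and $h:\R^k\to\R^d$ and $w\geq0$ are semialgebraic of complexity at most $D$. This covers semialgebraic weights and, after cutting them into boundedly many pieces, surface measures on semialgebraic sets. We set
$$
\K\mu(\omega)=\sup_{\rho\geq1}\ \sup_T\ \rho^{-n}\mu(T),
$$
where $T$ runs over the open tubes of radius $\rho$ and length $\rho^2$ parallel to $\mathbf n(\omega)$. Our main result is the following.

\begin{theoreme}\label{thm1}
There exists $C=C(S,D)$ such that for every $R\geq2$, every measure $\mu$ of complexity at most $D$ supported in a ball of radius $R$, and every $f\in L^2(S)$,
\begin{equation}\label{main}
\int|Ef|^2d\mu\leq C\log R\int_S|f|^2\,\K\mu\,d\sigma .
\end{equation}
Moreover \eqref{main} is sharp up to the logarithm for each $\mu$: the square of the norm of $E:L^2(S)\to L^2(\mu)$ is at least $c\sup_S\K\mu$, where $c=c(S)>0$.
\end{theoreme}

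By Fubini's theorem, $\K(w\,dz)\leq CXw$. Thus \emph{\eqref{MT} and \eqref{Stein} hold with the constant $C(S,D)\log R$ for all semialgebraic weights of complexity at most $D$ in a ball of radius $R$}. Notice that \eqref{main} can be much stronger than \eqref{Stein}. For the unit neighborhood of a circle of radius $R$ in the plane, $Xw\sim R^{1/2}$ while $\K w\sim R^{1/3}$.

The method extends to variable coefficients. Let $(M,g)$ be a compact smooth Riemannian manifold of dimension $d$ without boundary. Let $\chi_\lambda=\chi(\sqrt{-\Delta}-\lambda)$ be Sogge's smoothed spectral projector, recalled in Section~\ref{sec.eig}. It acts as the identity on the eigenfunctions of eigenvalue $\lambda^2$. For a measure $\mu$ on $M$, put
$$
\K_\lambda(\mu)=\sup_{\lambda^{-1}\leq r\leq\lambda^{-1/2}}\ \sup_T\ r^{-n}\mu(T),
$$
where $T$ runs over the $r$-neighborhoods of the geodesic segments of length $\lambda r^2$.

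\begin{theoreme}\label{thm2}
Let $\Xi:\R^l\to M$ be a smooth map and let $\varepsilon>0$. There exist $c,C>0$ such that for all large $\lambda$, and for every $\mu$ which is the image under $\Xi$ of a measure of complexity at most $D$ supported in $[0,1]^l$,
\begin{equation}\label{eig}
c\,\K_\lambda(\mu)\leq\|\chi_\lambda\|^2_{L^2(M)\to L^2(\mu)}\leq C\lambda^\varepsilon\,\K_\lambda(\mu).
\end{equation}
\end{theoreme}

This applies to every smooth submanifold, and also to singular sets and to weights depending on $\lambda$. On a surface, $\K_\lambda\sim\lambda^{1/2}$ for a geodesic and $\K_\lambda\sim\lambda^{1/3}$ for a curve with nonzero geodesic curvature. These are the exponents found by Burq, G\'erard and Tzvetkov \cite{BGT}.

We give two further consequences. Let $\mathcal B^\delta$ be the Fourier multiplier $(1-|\xi|^2)_+^\delta$. Let $\mathcal N_Rw(y)=\sup_TR^{-1}\int_Tw$ be the Nikodym maximal function, where $T$ is the unit neighborhood of a segment of length $8R$ with midpoint $y$.

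\begin{theoreme}\label{thm3}
\begin{enumerate}
\item Let $\delta>0$. For every locally integrable semialgebraic weight $w$ of complexity at most $D$,
$$
\int|\mathcal B^\delta f|^2w\leq C(d,\delta,D)\int|f|^2\sum_{j\geq0}2^{-j\delta}\mathcal N_{2^j}w .
$$
\item For every semialgebraic set $G$ of complexity at most $D$ contained in a ball of radius $R\geq2$, with $|G|\geq1$,
$$
\int_G|Ef|^2\leq C(S,D,\varepsilon)\,R^\varepsilon\,|G|^{1/d}\,\|f\|_{L^\infty(S)}^2 .
$$
\end{enumerate}
\end{theoreme}

The first statement is Stein's conjecture \cite{St} on the control of Bochner--Riesz means by Nikodym maximal functions, for semialgebraic weights. The second one, if it were known for arbitrary sets $G$, would be the restriction conjecture. That conjecture is classical for $d=2$, and a proof for the sphere of $\R^3$ is given in the recent preprint \cite{OA}.

For arbitrary weights, Carbery, Iliopoulou and Wang \cite{CIW} proved \eqref{MT} with the loss $R^{\frac{d-1}{d+1}+\varepsilon}$, and Cairo and Zhang \cite{CZ} showed that a power loss does occur for certain convex $C^k$ hypersurfaces. The conjectures have been proved for special classes of weights: radial weights \cite{BRV,CS}, some product weights in the plane \cite{Sh}, and weights carried by families of nearly horizontal layers \cite{CIW}. The works closest to Theorem~\ref{thm1} are those of Bennett, Carbery, Soria and Vargas \cite{BCSV} and of Barcel\'o, Bennett and Carbery \cite{BBC}. They treat measures carried by a circle or a sphere, and maximal functions built on the same tubes already appear there. For particular submanifolds, Theorem~\ref{thm2} is known with better endpoint information; see \cite{BGT,Hu,OR,WZ}. To our knowledge, general semialgebraic weights had not been treated.

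Our proof resembles the scheme of \cite[Section 6]{BGT}. There the kernel of $TT^\star$ is cut dyadically according to the distance to the diagonal, each piece is rescaled to unit size, and it is then estimated on slices on which it is nondegenerate. We cut instead the kernel $\widehat\mu(\omega'-\omega)$ of $T^\star T$, using the Whitney decomposition of Tao, Vargas and Vega \cite{TVV}. The difficulty is that a general $\mu$ comes with no slices. The new ingredient, Proposition~\ref{prop.key}, provides them: the part of $\mu$ which oscillates at a given frequency lives near boundedly many sets which are almost orthogonal to that frequency. Convexity forces the rays to cross these sets, and a $TT^\star$ argument applies to each of them. The proof of Lemma~\ref{lem.seg} borrows a device from Gromov's treatment of Yomdin's lemma \cite{Gr,PW}. O-minimality was used to estimate oscillatory integrals in \cite{BGZZ}.

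Let us stress that we do not settle the local conjectures for arbitrary weights. Our constants depend on $D$, and \eqref{main} is false without a bound on $D$ (Remark~\ref{rem.per}). We do not know whether the logarithm in \eqref{main} can be removed.

The paper is organized as follows. In Section~\ref{sec.2} we describe a semialgebraic measure at a fixed frequency. In Section~\ref{sec.3} we deduce \eqref{main}, and in Section~\ref{sec.4} we discuss its optimality. The last section deals with variable coefficients and contains the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

\section{Description of a semialgebraic measure at a fixed frequency}\label{sec.2}

The word \emph{definable} refers to the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. All the sets and functions below depend on finitely many real parameters and belong to a fixed definable family. ``Boundedly many'' means that the number depends only on the family. We use the following standard facts \cite{Dr}, all of which hold uniformly in definable families.
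\begin{enumerate}
\item[(a)] A definable set is a union of boundedly many definable $C^1$ submanifolds. Its connected components are definable and boundedly many.
\item[(b)] The domain of a definable function of one variable splits into boundedly many points and intervals on which the function is $C^1$ and monotone.
\item[(c)] A point can be chosen definably in each nonempty member of a definable family.
\item[(d)] If $Y\neq\emptyset$ is definable, then $\dim(\overline Y\setminus Y)<\dim Y$.
\end{enumerate}
We also need two deeper results. The first is due to Comte, Lion and Rolin \cite{CLR}, and the second to Kurdyka and Parusi\'nski \cite{KP}.

\begin{theoreme}\label{thm.quoted}
\begin{enumerate}
\item If $u(p,y)\geq0$ is semialgebraic, then the set of $p$ for which $\int u(p,y)\,dy$ is finite is definable, and the integral is a definable function of $p$ on this set.
\item There exists $M_0=M_0(d)\geq1$ with the following property. Each member of a definable family of subsets of $\R^d$ is a union of boundedly many sets, in each of which any two points $z,z'$ are joined by a piecewise $C^1$ arc of length at most $M_0|z-z'|$.
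\end{enumerate}
\end{theoreme}

Fix $0<\beta<1$ and a unit vector $\theta$. We call a set $V\subset\R^d$ \emph{flat} if
$$
|(z-z')\cdot\theta|\leq\beta|z-z'|\qquad\text{for all }z,z'\in V .
$$
Denoting by $V^L$ the closed $L$-neighborhood of $V$, we put
$$
\|F\|_{\theta,\beta}=\sup_{L\geq1}\ \sup_{V\text{ flat}}\ L^{-d}\int_{V^L}|F|\,dz .
$$
Set $\beta'=\beta/(2M_0)$ and $\kappa_0=\beta'/4$. Fix $\psi_0$ such that $\widehat\psi_0\in C_0^\infty(B(0,2\kappa_0))$ and $\widehat\psi_0=1$ on $B(0,\kappa_0)$.

\begin{proposition}\label{prop.key}
Let $1\leq|\zeta_0|\leq b$, $\theta=\zeta_0/|\zeta_0|$ and $\psi(z)=e^{i\zeta_0\cdot z}\psi_0(z)$. Let $\mu$ be a measure of complexity at most $D$ such that $\mu(B(z,1))\leq A$ for all $z$. Then for every bounded function $F$,
$$
\Big|\int F*\psi\,d\mu\Big|\leq C(d,D,\beta,b)\,A\,\|F\|_{\theta,\beta}.
$$
\end{proposition}

To prove it we may assume that $A=1$. Let $m=3d+1$ and $\chi_0(y)=c_0(1-4b^2|y|^2)_+^{m+1}$. We take $c_0>0$ so small that all the derivatives of $\chi_0$ of order at most $m$, in arbitrary unit directions, are bounded by $1$. The function
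$$
W=\mu*\chi_0
$$
is $C^m$ and satisfies the same bounds. By the first part of Theorem~\ref{thm.quoted}, it belongs to a fixed definable family.

We call a unit vector $e$ \emph{admissible} if $|e\cdot\theta|\geq\beta'$. For $K\geq1$, let $Y_K$ be the set of points $z$ such that
$$
\sup_{B(z,K)}|\partial_e^mW|>K^{-m}\qquad\text{for every admissible }e .
$$
These sets form a definable family.

\begin{lemme}\label{lem.seg}
Let $\ell$ be a line with admissible direction. The set of points of $\ell$ within distance $2K$ of $Y_K$ has length at most $C_1K^2$.
\end{lemme}

\begin{proof}
Take orthonormal coordinates $(s,y)\in\R\times\R^n$ in which $\ell=\{y=0\}$. For $0\leq j\leq m$, let $X_j$ be the set of $s$ such that
\begin{equation}\label{large}
|\partial^\gamma\partial_s^jW(s,y)|>K^{-j}
\end{equation}
for some $|y|\leq3K$ and some multi-index $\gamma$ with $|\gamma|\leq m-j$. Then $X_0=\emptyset$. We claim that $|X_j\setminus X_{j-1}|\leq CK^2$ for $1\leq j\leq m$.

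Fix $\gamma$, set $u=\partial^\gamma\partial_s^{j-1}W$, and consider those $s\notin X_{j-1}$ for which \eqref{large} holds with this $\gamma$ for some $|y|\leq3K$. By (c), we can choose such a point $y(s)$ definably. By (b), this set of $s$ splits into boundedly many points and intervals $I$ on which $y$ is $C^1$ and the functions $y_i(s)$ and $u(s,y(s))$ are monotone. Since $s\notin X_{j-1}$, we have $|u|\leq K^{1-j}$ and $|\partial_{y_i}u|\leq K^{1-j}$ along the curve. The chain rule therefore gives
$$
K^{-j}<|(\partial_su)(s,y(s))|\leq\Big|\frac d{ds}u(s,y(s))\Big|+K^{1-j}\sum_i|y_i'(s)| .
$$
Integrating over $I$ and using monotonicity, we get $K^{-j}|I|\leq2K^{1-j}+6nK^{2-j}$. This proves the claim.

It follows that $|X_m|\leq CK^2$, and by (a) the set $X_m$ has boundedly many components. If $(s,0)$ is within distance $2K$ of $Y_K$, then it is within distance $3K$ of a point where $|\partial_s^mW|>K^{-m}$. Hence $s$ is within distance $3K$ of $X_m$, and the lemma follows.
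\end{proof}

\begin{lemme}\label{lem.cover}
The set $Y_K$ is contained in the $CK^3$-neighborhood of a union of boundedly many flat sets.
\end{lemme}

\begin{proof}
We prove the same assertion for every set $Y\subset\overline{Y_K}$ belonging to a fixed definable family, by induction on $k=\dim Y$. If $k=0$, then $Y$ consists of boundedly many points, and a point is flat. Let $k\geq1$. By (a) and the induction hypothesis, we may assume that $Y$ is a $C^1$ submanifold of dimension $k$. Let $P_z$ be the orthogonal projection on $T_zY$.

Consider first the subset of $Y$ where $|P_z\theta|\leq\beta/M_0$, and decompose it by the second part of Theorem~\ref{thm.quoted}. Along an arc contained in this subset, the derivative of $z\cdot\theta$ with respect to arc length is at most $\beta/M_0$ in absolute value. Each piece is therefore flat.

The rest of $Y$ is a union of boundedly many relatively open definable sets of the form
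$$
Y'=\{z\in Y:\ |P_z\theta|>\beta/M_0,\ \|P_z-P\|<\beta/(10M_0)\},
$$
where $P$ is the orthogonal projection on a $k$-plane $\Pi$. We are going to show that every $z\in Y'$ lies within distance $CK^3$ of $\overline{Y'}\setminus Y'$. By (d), this set has dimension less than $k$, and it is contained in $\overline{Y_K}$. The induction hypothesis will then complete the proof.

We have $|P\theta|\geq9\beta/(10M_0)$; put $e=P\theta/|P\theta|$. The map $P:Y'\to\Pi$ is a local diffeomorphism. Let $\gamma:I\to Y'$ be the maximal lift of the line $s\mapsto Pz+se$ with $\gamma(0)=z$. Then $|\gamma'-e|\leq\beta/(9M_0)$, so that the direction of $\gamma'(s)$ is admissible for every $s$. The image of $\gamma$ is a connected component of $Y'\cap P^{-1}(Pz+\R e)$, hence it belongs to a fixed definable family. By (b), the total variation of $\gamma'$ is at most a constant $C_2$.

Let $L=2C_1K^2$, and suppose that $I$ contains $J\geq C_2L/K$ disjoint intervals of length $L$. On one of them the oscillation of $\gamma'$ is at most $C_2/J$. There is then a tangent segment of length at least $L$, all of whose points are within distance $C_2L/J\leq K$ of the curve. Since the curve lies in $\overline{Y_K}$, this contradicts Lemma~\ref{lem.seg}. Hence $|I|\leq CK^3$. As $\gamma$ is Lipschitz, it has a limit at each end of $I$. By maximality, this limit belongs to $\overline{Y'}\setminus Y'$.
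\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Let $\widetilde\psi(z)=\psi(-z)$ and $G=\mu*\widetilde\psi$, so that $\int F*\psi\,d\mu=\int FG\,dz$. The Fourier transform of $\widetilde\psi$ is supported in $B(-\zeta_0,2\kappa_0)$. On this ball $|e\cdot\zeta|\geq\beta'/2$ for every admissible $e$. Moreover $\widehat\chi_0(\zeta)\geq\cos(1)\int\chi_0$ there, because $|\zeta|\leq2b$. Dividing the Fourier transform of $\widetilde\psi$ by $(ie\cdot\zeta)^m\widehat\chi_0(\zeta)$, we obtain
$$
G=(\partial_e^mW)*\psi_e\qquad\text{for every admissible }e,
$$
where $\psi_e$ stays in a bounded subset of $\mathcal S(\R^d)$.

Since $|\partial_e^mW|\leq1$, we have $|G|\leq C_0$ everywhere. If $z\notin Y_K$, we can choose an admissible $e$ such that $|\partial_e^mW|\leq K^{-m}$ on $B(z,K)$. The rapid decay of $\psi_e$ then gives $|G(z)|\leq C_0K^{-m}$, after increasing $C_0$. Consequently, if $C_0(2K)^{-m}<|G(z)|\leq C_0K^{-m}$, then $z\in Y_{2K}$. Summing over $K=1,2,4,\dots$ and using Lemma~\ref{lem.cover}, we get
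$$
\int|FG|\leq C_0\sum_KK^{-m}\int_{Y_{2K}}|F|\leq C\sum_KK^{3d-m}\,\|F\|_{\theta,\beta}.
$$
The series converges since $m=3d+1$.
\end{proof}

\section{Proof of \eqref{main}}\label{sec.3}

We first study the operators which appear after rescaling, in a form which will also serve in Section~\ref{sec.5}. Let $\H$ be a positive definite $n\times n$ matrix and let $\Gamma(\eta)=(\eta,\frac12\langle\H\eta,\eta\rangle)$. For $Z=(y,s)\in\R^n\times\R$, consider
$$
Uf(Z)=\int e^{i\Psi(Z,\eta)}a(Z,\eta)f(\eta)\,d\eta .
$$
Here $\Psi$ is real and smooth on $\Omega\times\{|\eta|\leq6n\}$, the set $\Omega$ is convex, and $a$ vanishes outside $\Omega\times\{|\eta|\leq5n\}$. We assume that $\partial_\eta^\gamma a$ and $\partial_\eta^\gamma\nabla_Z\Psi$ are bounded for every $\gamma$, and that
\begin{equation}\label{model}
|\partial_\eta^\gamma(\nabla_Z\Psi(Z,\eta)-\Gamma(\eta))|\leq\kappa,\qquad|\gamma|\leq1,
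\end{equation}
where $\kappa>0$ is small in terms of $\H$. For $Z,Z'\in\Omega$ and $Z-Z'=(y,s)$, this implies
\begin{equation}\label{grad}
\nabla_\eta\Psi(Z,\eta)-\nabla_\eta\Psi(Z',\eta)=y+s\H\eta+\mathcal O(\kappa|Z-Z'|).
\end{equation}

\begin{lemme}\label{lem.TT}
Let $\nu$ be a positive measure carried by $G\subset\Omega$, which gives mass at most $A$ to each unit ball, and let $L\geq1$. Suppose that the left-hand side of \eqref{grad} has length at least $c|Z-Z'|$ whenever $Z,Z'\in G$, $|Z-Z'|\geq L$ and $\eta$ lies in the projection of the support of $a$. Then
$$
\int|Uf|^2d\nu\leq CAL^d\|f\|_{L^2}^2 .
$$
\end{lemme}

\begin{proof}
The kernel of $UU^\star$ is
$$
\int e^{i[\Psi(Z,\eta)-\Psi(Z',\eta)]}a(Z,\eta)\overline a(Z',\eta)\,d\eta .
$$
It is bounded, and the $\eta$-derivatives of its phase are $\mathcal O(|Z-Z'|)$. For $Z,Z'\in G$ with $|Z-Z'|\geq L$, integrations by parts show that it is $\mathcal O(|Z-Z'|^{-d-1})$. Schur's test on $L^2(\nu)$ gives the result.
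\end{proof}

In view of \eqref{grad}, Lemma~\ref{lem.TT} applies, with $CL$ in place of $L$, to any measure carried by a slab:
\begin{equation}\label{slab}
\int_{|s-s_0|\leq L}|Uf|^2d\nu\leq CAL^d\|f\|_{L^2}^2 .
\end{equation}
The next lemma is the only place where the definiteness of $\H$ is used.

\begin{lemme}\label{lem.bil}
There exist $\beta,b,\kappa$, depending only on $\H$, with the following property. Let $|\eta_0|,|\eta_0'|\leq4n$ and $|\eta_0-\eta_0'|\geq1$, and put $\zeta_0=\Gamma(\eta_0)-\Gamma(\eta_0')$ and $\theta=\zeta_0/|\zeta_0|$. Then $1\leq|\zeta_0|\leq b$, and
\begin{equation}\label{freq}
|\nabla_Z\Psi(Z,\eta)-\nabla_Z\Psi(Z,\eta')-\zeta_0|\leq\kappa_0/2
\end{equation}
for $\eta\in B(\eta_0,\kappa)$ and $\eta'\in B(\eta_0',\kappa)$. If $f$ and $g$ are supported in these two balls respectively, then
\begin{equation}\label{bil}
\|Uf\,\overline{Ug}\|_{\theta,\beta}\leq C\|f\|_{L^2}\|g\|_{L^2}.
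\end{equation}
\end{lemme}

\begin{proof}
The bounds on $|\zeta_0|$ are clear. The direction of propagation at frequency $\eta$ is $N(\eta)=(-\H\eta,1)$. A direct computation gives
$$
-N(\eta_0)\cdot\zeta_0=N(\eta_0')\cdot\zeta_0=\tfrac12\langle\H(\eta_0-\eta_0'),\eta_0-\eta_0'\rangle .
$$
Hence there is $\alpha\in(0,1)$, depending only on $\H$, such that $|N\cdot\theta|\geq\alpha|N|$ for $N=N(\eta_0)$ and for $N=N(\eta_0')$. We take $\beta=\alpha/4$. This fixes $\kappa_0$, and \eqref{freq} follows from \eqref{model} if $\kappa$ is small.

Let $V$ be flat, and let $Z,Z'\in V^L\cap\Omega$ satisfy $|Z-Z'|\geq4L/\beta$. Then $|(Z-Z')\cdot\theta|\leq2\beta|Z-Z'|$. Write
$$
Z-Z'=(y,s)=sN(\eta_0)+(v,0),\qquad v=y+s\H\eta_0 .
$$
We get
$$
2\beta|Z-Z'|\geq\alpha|sN(\eta_0)|-|v|\geq\alpha|Z-Z'|-2|v|,
$$
that is $|v|\geq\frac\alpha4|Z-Z'|$. We may multiply $a$ by a cut-off supported in $B(\eta_0,2\kappa)$ without changing $Uf$. By \eqref{grad}, if $\kappa$ is small, Lemma~\ref{lem.TT} then applies to the Lebesgue measure on $V^L\cap\Omega$ and gives $\int_{V^L}|Uf|^2\leq CL^d\|f\|^2_{L^2}$. The same argument applies to $Ug$, and \eqref{bil} follows from the Cauchy--Schwarz inequality.
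\end{proof}

We now prove \eqref{main}. Affine maps and multiplication by constants preserve bounded complexity. After a partition of unity and an orthogonal transformation, and after absorbing the density of $\sigma$ into $f$, we may therefore assume that
$$
Ef(x,t)=\int_{Q_0}e^{i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\xi .
$$
Here $Q_0$ is a small cube, $\phi$ is smooth near it, and the Hessian $\H$ of $\phi$ at its center is positive definite. We regard $\K\mu$ as a function of $\xi$.

Subdivide $Q_0$ dyadically, and stop at the first generation whose cubes have side at most $R^{-1/2}$. There are $\mathcal O(\log R)$ generations. Two cubes of the same generation are \emph{adjacent} if their closures meet. They form a \emph{Whitney pair} if they are not adjacent but their parents are. With $f_Q=f\mathbf 1_Q$, we have
\begin{equation}\label{whitney}
\int|Ef|^2d\mu=\sum_{(Q,Q')}\int Ef_Q\,\overline{Ef_{Q'}}\,d\mu ,
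\end{equation}
where the sum is over the Whitney pairs of all generations and the adjacent pairs of the last one. Each cube occurs in $\mathcal O(1)$ pairs.

Fix a pair. Let $\rho^{-1}$ be the side of $Q$ and $\xi_Q$ its center. We set
$$
\xi=\xi_Q+\frac\eta\rho,\qquad Z=(y,s)=\Big(\frac{x+t\nabla\phi(\xi_Q)}\rho,\frac t{\rho^2}\Big),
$$
and $f^\sharp(\eta)=\rho^{-n/2}f_Q(\xi)$, $g^\sharp(\eta)=\rho^{-n/2}f_{Q'}(\xi)$. These functions are supported in $\{|\eta|\leq4n\}$, and they have the same $L^2$ norms as $f_Q$ and $f_{Q'}$. Then
\begin{equation}\label{resc}
\int Ef_Q\,\overline{Ef_{Q'}}\,d\mu=\int Uf^\sharp\,\overline{Ug^\sharp}\,d\nu ,
\end{equation}
where $\nu$ is $\rho^{-n}$ times the image of $\mu$ under $z\mapsto Z$. The amplitude of $U$ is a cut-off in $\eta$, we have $\Omega=\R^d$, and
$$
\Psi(Z,\eta)=y\cdot\eta+s\rho^2\Big(\phi\big(\xi_Q+\tfrac\eta\rho\big)-\phi(\xi_Q)-\nabla\phi(\xi_Q)\cdot\tfrac\eta\rho\Big).
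$$
By Taylor's formula, the assumptions on $U$, including \eqref{model}, hold uniformly if $Q_0$ was chosen small enough.

The measure $\nu$ has bounded complexity. For any $\xi\in Q\cup Q'$, the preimage of a unit ball under $z\mapsto Z$ is covered by $\mathcal O(1)$ tubes of radius $\rho$ and length $\rho^2$ parallel to the normal at $\xi$. Hence
\begin{equation}\label{A}
A:=\sup_Z\nu(B(Z,1))\leq C\inf_{Q\cup Q'}\K\mu .
\end{equation}
We claim that for every pair,
\begin{equation}\label{pair}
\Big|\int Uf^\sharp\,\overline{Ug^\sharp}\,d\nu\Big|\leq CA\|f^\sharp\|_{L^2}\|g^\sharp\|_{L^2}.
\end{equation}

For an adjacent pair of the last generation we have $\rho^2\geq R$. The measure $\nu$ is then carried by a slab $|s-s_0|\leq1$, and \eqref{pair} follows from \eqref{slab}.

For a Whitney pair, the supports of $f^\sharp$ and $g^\sharp$ are at distance at least $1$. Cutting each function into $\mathcal O(1)$ pieces, we may assume that they are as in Lemma~\ref{lem.bil}. Since $\Psi$ is linear in $Z$, \eqref{freq} shows that $F=Uf^\sharp\,\overline{Ug^\sharp}$ has its Fourier transform supported in $B(\zeta_0,\kappa_0)$. Thus $F=F*\psi$, and \eqref{pair} follows from Proposition~\ref{prop.key} and \eqref{bil}.

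By \eqref{resc}, \eqref{A} and \eqref{pair}, each term of \eqref{whitney} is bounded by $C\int_{Q\cup Q'}|f|^2\K\mu$. Each generation therefore contributes at most $C\int|f|^2\K\mu$. This completes the proof of \eqref{main}. \qed

\section{On the optimality of \eqref{main}}\label{sec.4}

The lower bound in Theorem~\ref{thm1} is Knapp's example. Let $T$ be a tube of radius $\rho$ and length $\rho^2$, centered at $z_0$ and parallel to $\mathbf n(\omega_0)$. Let $\Sigma=S\cap B(\omega_0,c/\rho)$ and $f(\omega)=e^{-iz_0\cdot\omega}\mathbf 1_\Sigma(\omega)$. For $z\in T$ and $\omega\in\Sigma$ we have $(z-z_0)\cdot(\omega-\omega_0)=\mathcal O(c)$. If $c$ is small, it follows that $|Ef|\geq\sigma(\Sigma)/2$ on $T$. Therefore
$$
\int|Ef|^2d\mu\geq\tfrac14\,\sigma(\Sigma)\,\mu(T)\,\|f\|_{L^2}^2\geq c'\rho^{-n}\mu(T)\,\|f\|^2_{L^2},
$$
which ends the proof of Theorem~\ref{thm1}. \qed

Neither of the two hypotheses of the theorem can be dropped.

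\begin{remarque}\label{rem.per}
The following periodic example is of the type studied in \cite{BBCRV}. Let $n=1$, $\phi(\xi)=\xi^2$ and $R=N^4$. Let $f$ be the indicator function of the $c/R$-neighborhood of $\{j/N:1\leq j\leq N\}$. Let $\mu$ be the counting measure on the points of $2\pi N\mathbb Z\times2\pi N^2\mathbb Z$ in $B(0,R)$. At these points $|Ef|\sim N/R$, so that $\int|Ef|^2d\mu\sim N^2\|f\|_{L^2}^2$. On the other hand,
$$
\K\mu\leq C\sup_{\rho\geq1}\rho^{-1}\Big(1+\frac\rho N\Big)\Big(1+\frac{\min(\rho^2,R)}{N^2}\Big)\leq CN .
$$
Thus, without a bound on the complexity, \eqref{main} can fail by a power of $R$.
\end{remarque}

\begin{remarque}
Let $n=2$ and $\phi(\xi)=\xi_1\xi_2$. Let $f$ be the indicator function of $\{|\xi_1|\leq1,\ |\xi_2|\leq c/R\}$, and let $\mu$ be the Lebesgue measure on $\{|x_1|\leq c\}\cap B(0,R)$. Then $\int|Ef|^2d\mu\sim R\|f\|_{L^2}^2$, whereas $\K\mu\leq CR^{1/2}$. Thus \eqref{main} fails for an indefinite second fundamental form.
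\end{remarque}

\section{The variable coefficient case}\label{sec.5}

\subsection{Oscillatory integral operators}
For $z\in\R^d$ and $\xi\in\R^n$, let
$$
T_\lambda f(z)=\int e^{i\lambda\Phi(z,\xi)}a(z,\xi)f(\xi)\,d\xi ,
$$
where $\Phi$ is real and smooth near a point $(z_*,\xi_*)$. We say that $\Phi$ is \emph{elliptic} if $\xi\mapsto\nabla_z\Phi(z_*,\xi)$ parametrizes, near $\xi_*$, a hypersurface with definite second fundamental form. Given a small ball $\Omega_0$ centered at $z_*$, we define for $z_0\in\Omega_0$
$$
\mathbf T(z_0,\xi,r)=\{z\in\Omega_0:\ |\nabla_\xi\Phi(z,\xi)-\nabla_\xi\Phi(z_0,\xi)|\leq r,\ |z-z_0|\leq\lambda r^2\},
$$
and
$$
\K^\Phi_\lambda\mu(\xi)=\sup_{z_0\in\Omega_0}\ \sup_{\lambda^{-1}\leq r\leq\lambda^{-1/2}}(\lambda r)^{-n}\mu(\mathbf T(z_0,\xi,r)).
$$

\begin{proposition}\label{prop.var}
Let $\Phi$ be elliptic, and let $a$ be smooth and supported in a sufficiently small neighborhood of $(z_*,\xi_*)$. Let $\mu$ be the image, under a fixed smooth map $\Xi$, of a measure of complexity at most $D$ supported in $[0,1]^l$. Then for every $\varepsilon>0$ and $\lambda\geq1$,
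$$
\int|T_\lambda f|^2d\mu\leq C_\varepsilon\lambda^\varepsilon\int|f|^2\,\K^\Phi_\lambda\mu\,d\xi .
$$
The constant is uniform if $a$ stays in a bounded subset of $C_0^\infty$ and $\Phi$ depends smoothly on a parameter in a small compact set.
\end{proposition}

\begin{proof}
We may replace $\mu$ by its restriction to $\Omega_0$ when estimating masses. Taking $r=\lambda^{-1}$, we see that $\K_\lambda^\Phi\mu\geq c\lambda^{-d}\mu(\Omega_0)$. We may therefore assume that $\lambda$ is large, and neglect errors of size $\lambda^{-N}\mu(\Omega_0)\|f\|^2_{L^2}$ for a fixed large $N$. We use \eqref{whitney} on a small cube centered at $\xi_*$, stopping this time when $\Lambda:=\lambda/\rho^2\sim\lambda^\varepsilon$.

\emph{Rescaling.} Choose linear coordinates $z=(x,t)$ such that $\det\partial_x\partial_\xi\Phi\neq0$. For a cube $Q$ of side $\rho^{-1}$, we can use $p=\nabla_\xi\Phi(z,\xi_Q)$ and $t$ as coordinates near $z_*$. Taylor's formula gives
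$$
\Phi(z,\xi_Q+\eta/\rho)=\Phi(z,\xi_Q)+\rho^{-1}p\cdot\eta+\rho^{-2}q(p,t,\eta),
$$
where
$$
q=\int_0^1(1-u)\big\langle\partial_\xi^2\Phi(z,\xi_Q+u\eta/\rho)\eta,\eta\big\rangle\,du
$$
is bounded in $C^\infty$. The vector field $\partial_t$, taken at fixed $p$, is normal at $\xi_Q$ to the hypersurface $\xi\mapsto\nabla_z\Phi(z,\xi)$. Hence $\partial_tq$ is close in $C^1_\eta$ to $\frac12\langle\H\eta,\eta\rangle$, where $\H$ is a multiple of the second fundamental form at $(z_*,\xi_*)$. After changing $t$ to $-t$ if necessary, $\H$ is positive definite.

Set $Z=(y,s)=(\lambda p/\rho,\lambda t/\rho^2)$. Then \eqref{resc} holds for $T_\lambda$, with
$$
\Psi(Z,\eta)=y\cdot\eta+\Lambda\,q\Big(\frac y{\rho\Lambda},\frac s\Lambda,\eta\Big).
$$
For $\Omega$ we take the image of a small ball in the variables $(p,t)$. Since $\nabla_y\Psi=\eta+\mathcal O(\rho^{-1})$ and $\partial_s\Psi=\partial_tq$, condition \eqref{model} holds if the neighborhood of $(z_*,\xi_*)$ is small.

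Let $r=\rho/\lambda$. On the preimage of a unit ball, $p$ varies by $\mathcal O(r)$ and $z$ varies by $\mathcal O(\lambda r^2)$. For $\xi\in Q\cup Q'$, the function $\nabla_\xi\Phi(z,\xi)$ therefore varies there by $\mathcal O(r+\lambda r^2/\rho)=\mathcal O(r)$. So \eqref{A} holds with $\K_\lambda^\Phi\mu$ in place of $\K\mu$.

\emph{Adjacent pairs.} Here $|s-s_0|\leq C\Lambda$ on $\Omega$. By \eqref{slab}, the bound \eqref{pair} holds with the additional factor $\lambda^{d\varepsilon}$.

\emph{Whitney pairs.} We reduce as before to the situation of Lemma~\ref{lem.bil}, and we set $F=Uf^\sharp\,\overline{Ug^\sharp}$. The derivatives of order $j$ in $Z$ of the amplitude and of $\nabla_Z\Psi$ are $\mathcal O(\Lambda^{-j})$. The support of $F$ has volume $\mathcal O(\lambda^d)$, and $\Lambda\gtrsim\lambda^\varepsilon$. By \eqref{freq} and integrations by parts, $\widehat F$ is negligible outside $B(\zeta_0,\kappa_0)$, so that
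$$
\|F-F*\psi\|_{L^\infty}\leq C_N\lambda^{-N}\|f^\sharp\|_{L^2}\|g^\sharp\|_{L^2}.
$$

The measure $\nu$ need not have bounded complexity, so we approximate it. Cut $[0,1]^l$ into $\mathcal O(\lambda^{l\varepsilon})$ cubes of side at most $\lambda^{-\varepsilon}$, and discard those whose image under $\Xi$ does not meet the projection of the support of $a$. On each remaining cube, replace the map $Z\circ\Xi$ by its Taylor polynomial of degree $\lceil(N+1)/\varepsilon\rceil$. This moves points by $\mathcal O(\lambda^{-N})$. Since $\|\nabla F\|_{L^\infty}\leq C\|f^\sharp\|_{L^2}\|g^\sharp\|_{L^2}$, it changes $\int F\,d\nu$ by a negligible amount. Each cube now gives a measure whose complexity is bounded in terms of $D,d,l,\varepsilon$, and whose mass on unit balls is $\mathcal O(A)$. Proposition~\ref{prop.key} and \eqref{bil} yield \eqref{pair} with the additional factor $\lambda^{l\varepsilon}$.

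We conclude as in Section~\ref{sec.3}, since $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm2}}\label{sec.eig}
We use Sogge's parametrix; see \cite[Chapter 5]{So} and \cite[Section 2]{BGT}. There is $\chi\in\mathcal S(\R)$ with $\chi(0)=1$ such that, near any point $z_*\in M$,
\begin{equation}\label{sogge}
\chi_\lambda f(z)=\lambda^{n/2}\int e^{-i\lambda d_g(z,y)}a(z,y,\lambda)f(y)\,dy+\mathcal R_\lambda f(z),
\end{equation}
with $\|\mathcal R_\lambda f\|_{L^\infty}\leq C\|f\|_{L^2}$. The amplitude is bounded in $C^\infty$, and it is supported where $d_g(z,y)$ is comparable to a small constant. For large $\lambda$, we have $|a|\geq c$ when $d_g(z,y)$ is close to a certain $\varrho_0>0$.

The remainder contributes at most $C\mu(M)\leq C\K_\lambda(\mu)$, as one sees by taking $r=\lambda^{-1/2}$. In the main term we write $y=\exp_{z_*}(\varrho\omega)$ and freeze $\varrho$, as in \cite{BGT}. The phase $\Phi(z,\omega)=-d_g(z,y)$ is elliptic, because $\omega\mapsto\nabla_z\Phi(z_*,\omega)$ parametrizes the unit cosphere at $z_*$. The function $\nabla_\omega\Phi(\cdot,\omega)$ is constant along the geodesics issued from $y$. Hence each $\mathbf T(z_0,\omega,r)$ is covered by $\mathcal O(1)$ of the tubes which define $\K_\lambda(\mu)$, and
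$$
\K_\lambda^\Phi\mu\leq C\lambda^{-n}\K_\lambda(\mu).
$$
A partition of unity, Proposition~\ref{prop.var} and Minkowski's inequality in $\varrho$ give the upper bound in \eqref{eig}.

\subsection{The lower bound in Theorem~\ref{thm2}}
Let $c>0$ be small. Each tube in the definition of $\K_\lambda(\mu)$ is covered by $\mathcal O(1)$ sets of the form
$$
T=\{|x|\leq cr,\ |t|\leq c\lambda r^2\},
$$
where $z=(x,t)$ are Fermi coordinates along a geodesic. For $y=(y',\tau)$ with $\tau$ close to $\varrho_0$, the smooth function $d_g(z,y)-(\tau-t)$ vanishes to second order on $\{x=y'=0\}$. Therefore
$$
d_g(z,y)-d_g(0,y)+t=\mathcal O\big(|x|^2+|x||y'|+|t||y'|^2\big).
$$
Put $\vartheta=(\lambda r)^{-1}$, and let $f(y)$ be $e^{i\lambda d_g(0,y)}$ times the indicator function of $\{|y'|\leq c\vartheta,\ |\tau-\varrho_0|\leq c\}$. For $z\in T$ and $y$ in the support of $f$, the error term above is $\mathcal O(c^2/\lambda)$, and $a$ is almost constant. Since $\|f\|_{L^2}^2\sim\vartheta^n$, we deduce from \eqref{sogge} that on $T$,
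$$
|\chi_\lambda f|\geq c'\lambda^{n/2}\vartheta^n-C\vartheta^{n/2}\geq c''r^{-n/2}\|f\|_{L^2}
$$
for large $\lambda$. Integrating over $T$ completes the proof of Theorem~\ref{thm2}. \qed

\subsection{Proof of Theorem~\ref{thm3}}
By the asymptotics of Bessel functions, the kernel of $\mathcal B^\delta$ can be written $\sum_{j\geq0}k_j$. Here $k_0$ is bounded and supported in $\{|x|\leq2\}$. For $j\geq1$ and $R=2^j$,
$$
k_j(x)=R^{-\frac{d+1}2-\delta}\sum_\pm e^{\pm i|x|}a_{j,\pm}(x/R),
$$
where the $a_{j,\pm}$ are bounded in $C_0^\infty(\{\frac12\leq|x|\leq2\})$. We claim that
\begin{equation}\label{BR}
\int|k_j*f|^2w\leq C_\varepsilon R^{\varepsilon-2\delta}\int|f|^2\mathcal N_Rw .
\end{equation}
Taking $\varepsilon=\delta/2$ and using $|\mathcal B^\delta f|^2\leq C\sum_j2^{j\delta/2}|k_j*f|^2$, we then obtain the first statement of the theorem.

For $j=0$, \eqref{BR} follows from $|k_0*f|^2\leq C|k_0|*|f|^2$ and $|k_0|*w\leq C\mathcal N_1w$. For $j\geq1$, we may restrict $w$ and $f$ to two cubes of side $cR$ at distance $\sim R$, because each such cube interacts with $\mathcal O(1)$ others. After a rigid motion, the line joining their centers is the last coordinate axis. Then
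$$
k_j*f(Rz)=R^{\frac n2-\delta}\sum_\pm\int T_R^{\tau,\pm}\big[f(R\,\cdot,R\tau)\big](z)\,d\tau ,
$$
where $\tau$ ranges over a bounded interval and $T_R^{\tau,\pm}$ has the elliptic phase $\Phi=\pm|z-(\xi,\tau)|$. The set $\mathbf T(z_0,\xi,r)$ lies within distance $Cr$ of a line through $(\xi,\tau)$, and at distance $\sim1$ from this point. It is thus covered by $\mathcal O((Rr)^n)$ tubes of radius $1/R$ centered at $(\xi,\tau)$. For $d\mu=R^dw(Rz)\,dz$, this gives
$$
\K_R^\Phi\mu(\xi)\leq CR\,\mathcal N_Rw(R\xi,R\tau).
$$
Proposition~\ref{prop.var} and the Cauchy--Schwarz inequality in $\tau$ now yield \eqref{BR}.

For the second statement we use the following theorem of Katz and Rogers \cite{KR}. Let $G'\subset\R^d$ be semialgebraic of complexity at most $D$, and let $\gamma\geq\delta>0$. In a family of tubes of radius $\delta$ and length $1$ with $\delta$-separated directions, at most $C(d,D,\varepsilon)|G'|\delta^{1-d-\varepsilon}\gamma^{-d}$ tubes $T$ satisfy $|T\cap G'|\geq\gamma|T|$.

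Now $\K\mathbf 1_G(\omega)\leq C\sup_T|G\cap T|$, where $T$ runs over the tubes of radius $1$ and length $2R$ parallel to $\mathbf n(\omega)$. The Gauss map of $S$ is a local diffeomorphism. After rescaling by $2R$, we get
$$
\sigma\{\K\mathbf 1_G>u\}\leq C_\varepsilon R^\varepsilon|G|\,u^{-d}\qquad\text{for }u\geq C .
$$
Integrating in $u$ gives $\int_S\K\mathbf 1_G\,d\sigma\leq C_\varepsilon R^\varepsilon|G|^{1/d}$, and it remains to apply \eqref{main}. \qed

\end{document}
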